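\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\BZ}{\mathrm{B}\mathbb{Z}_m}
\newcommand{\defd}{\mathrel{:\equiv}}
\newcommand{\fib}{\operatorname{fib}}
\newcommand{\lift}{\mathsf{lift}}
\newcommand{\inl}{\mathsf{inl}}
\newcommand{\inr}{\mathsf{inr}}
\newcommand{\glue}{\mathsf{glue}}
\newcommand{\refl}{\mathsf{refl}}
\newcommand{\base}{\mathsf{base}}
\newcommand{\Sloop}{\mathsf{loop}}

\title{A short proof that lens spaces deloop cyclic groups\\in homotopy type theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
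\maketitle

\begin{abstract}
Mimram and Oleon defined lens spaces in homotopy type theory as iterated joins
of maps from the circle. They showed that the colimit of these types is a
delooping of the cyclic group~$\Z_m$, from which one can eliminate to arbitrary
types. Their argument goes through fiber sequences, the computation of the
fibers of a join, and Rijke's construction of the image of a map. Here, we prove
the theorem from the definitions, by one induction on the colimit. The proof
does not identify the fibers of the finite stages, and appeals neither to
descent nor to images. We then give a short derivation of the pushout
description of lens spaces, in which the attaching type turns out to be
$S^1\times S^{2n-1}$. It follows that the delooping has one cell in each
dimension, which establishes the cellularity claimed without proof in the
original article.
\end{abstract}

\section{Introduction}
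Homotopy type theory~\cite{hott} reads types as spaces and identities as paths.
A group is then represented by a \emph{delooping}: a pointed connected type
whose loops form the group. General constructions of deloopings, such as the one
of Licata and Finster~\cite{lf}, involve a truncation, so that their recursion
principle only reaches groupoids. A model built from pushouts and sequential
colimits has no such restriction. Buchholtz and Rijke obtained one for~$\Z_2$
from real projective spaces~\cite{br}, and Mimram and Oleon obtained one for
every~$\Z_m$ from lens spaces~\cite{mo}.

In this article, we give a self-contained proof of the latter result, which
takes about one page.

\subsection{Delooping with lens spaces}
Let $\BZ$ be any delooping of~$\Z_m$. An integer~$l$ determines a map
$f_l:S^1\to\BZ$, which sends the loop of the circle to the class of~$l$. Given
integers $l_1,l_2,\ldots$ prime to~$m$, the lens space~$L^n$ is the source of
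the join $f_{l_1}*\cdots*f_{l_n}$. The main theorem of~\cite{mo} states that
\begin{center}
\emph{the colimit $L^\infty$ of the types $L^n$ is a delooping of~$\Z_m$.}
\end{center}
It comes with a recursion principle, and with a description of~$L^{n+1}$ as a
pushout of~$L^n$ and~$S^1$ along an iterated join of tori.

The proof in~\cite{mo} has three steps. A short exact sequence of groups is
delooped, in order to identify the fiber of~$f_l$ with a circle. The fiber of a
join is identified with the join of the fibers, which is an application of
descent. Finally, the limit is computed with Rijke's theorem that the join
powers of a map converge to its image
\cite[Theorem~3.3]{join}, \cite[Theorem~4.2.13]{thesis}, a type-theoretic form
of Milnor's construction~\cite{milnor}. Most of the work is in this last
theorem. Its proof shows that the universal property of the image is stable
under joins and under sequential colimits, uses the flattening lemma to present
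a fiber as a colimit, and identifies the terms of this colimit with join powers.
It is moreover stated for a single map, and has to be adapted when the~$l_i$
vary. Later work on the quaternion group~\cite{hyper} follows the same route,
and we know of no shorter one in the literature.

\subsection{Proving convergence directly}
Our observation is that none of these identifications is needed. The path
constructor of a join already says that the fiber of one stage is sent to a
single point in the fiber of the next (Lemma~\ref{lem:join}). One induction on
the colimit turns these paths into a contraction of the fiber of
$L^\infty\to\BZ$ (Lemma~\ref{lem:colim}), and the theorem follows. Once $\BZ$ is
given, the argument uses only induction principles and function extensionality.

The underlying idea, that a sequence of null maps has a contractible colimit, is
not ours. It is the closing step of Rijke's proof, and the corresponding fact
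for weakly constant maps is the basis of the constructions of propositional
truncation by van Doorn~\cite{vd} and Kraus~\cite{kraus}. What we contribute is
to apply it at the outset, to a type family over the colimit, so that the steps
leading up to it can be dropped. All that remains of the flattening lemma is one
path induction, which we carry out.

\subsection{Recovering the cells}
The fibers of the finite stages only matter when one wants to know what is
attached at each step. We compute them afterwards, by showing that a certain
family of circles over~$S^1$ is constant. This gives the pushout description
of~\cite[Section~7.2]{mo} for arbitrary parameters prime to~$m$, and shows that
the iterated join of tori occurring there is $S^1\times S^{2n-1}$. From this, we
obtain in type theory the classical cell structure of lens
spaces~\cite[Example~2.43]{hatcher}, with one cell in each dimension.
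Cellularity is claimed in~\cite[Section~7.5]{mo}, where its proof is postponed
to future work, and we are not aware of a published proof.

\subsection{Plan of the paper}
We first fix notations (Section~\ref{sec:hott}). We then prove that iterated
joins converge (Section~\ref{sec:milnor}), of which the main theorem is an
instance (Section~\ref{sec:lens}). The finite stages are described in
Section~\ref{sec:cells}, on which the main theorem does not depend, and we
conclude in Section~\ref{sec:conclusion}.

\section{Homotopy type theory}
\label{sec:hott}
We work in the type theory of the book~\cite{hott}. In particular, functions
defined on a higher inductive type compute definitionally on points and
propositionally on paths.

\subsection{Paths and fibers}
We write $\equiv$ for definitional equality, $w\cdot w'$ for concatenation of
paths, and $f(w)$ for the image of a path~$w$ under a function~$f$. For a family
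$Q:X\to\U$, a path $w:x=x'$ and $q:Q(x)$, we write $w_*q:Q(x')$ for the
transport of~$q$, and
\[
  \lift(w,q):(x,q)=(x',w_*q)
\]
for the path in $\Sigma X.Q$ defined by $\lift(\refl,q)\defd\refl$.

The \emph{fiber} of $f:A\to B$ at~$b$ is
$\fib_f(b)\defd\Sigma(a:A).(f(a)=b)$. Its paths are given
by~\cite[Lemma~4.2.5]{hott}:
\begin{equation}
  \label{eq:fib}
  \bigl((a,q)=(a',q')\bigr)\;\simeq\;\Sigma(w:a=a').(f(w)\cdot q'=q).
\end{equation}
A map is an equivalence exactly when its fibers are contractible. A type pointed
by~$\star$ is \emph{connected} when every point is merely equal to~$\star$. A
family of propositions over such a type holds everywhere as soon as it holds
at~$\star$.

\subsection{Sequential colimits}
The colimit~$X_\infty$ of a sequence of maps $j_n:X_n\to X_{n+1}$ has
constructors
\[
  \iota_n:X_n\to X_\infty,
  \qquad
  g_n(x):\iota_n(x)=\iota_{n+1}(j_nx)\quad\text{for $x:X_n$.}
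\]
Its induction principle produces a section of a family $D:X_\infty\to\U$ from
elements $d_n(x):D(\iota_nx)$ and paths $g_n(x)_*\,d_n(x)=d_{n+1}(j_nx)$.

\subsection{Spheres and deloopings}
The circle~$S^1$ is generated by $\base$ and $\Sloop:\base=\base$. The other
spheres are iterated suspensions of the empty type $S^{-1}\defd0$. A
\emph{delooping} of a group~$G$ is a pointed connected type~$B$ together with a
group isomorphism between $\Omega B\defd(\star=\star)$ and~$G$.

\section{The Milnor construction}
\label{sec:milnor}

\subsection{Join of maps}
Let $p:X\to B$ and $f:A\to B$ be maps. The type $X*_BA$ is the pushout of the
two projections from the pullback~$X\times_BA$. Its constructors are thus
$\inl:X\to X*_BA$, $\inr:A\to X*_BA$ and
\[
  \glue(x,a,q):\inl(x)=\inr(a)\qquad\text{for $q:p(x)=f(a)$.}
\]
The \emph{join} $p*f:X*_BA\to B$ sends $\inl(x)$ to~$p(x)$, $\inr(a)$ to~$f(a)$,
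and $\glue(x,a,q)$ to~$q$. The following property is the only one we need.

\begin{lemma}
  \label{lem:join}
  Suppose given $(a,r):\fib_f(b)$. For all $x:X$ and $q:p(x)=b$, we have a path
  $(\inl(x),q)=(\inr(a),r)$ in $\fib_{p*f}(b)$.
\end{lemma}
\begin{proof}
  The path $w\defd\glue(x,a,q\cdot r^{-1})$ satisfies
  $(p*f)(w)\cdot r=q\cdot r^{-1}\cdot r=q$, so that~\eqref{eq:fib} applies.
\end{proof}

\subsection{Contracting a family over a colimit}
Consider a sequence $j_n:X_n\to X_{n+1}$ and a family $Q:X_\infty\to\U$. We
write
\[
  F\defd\Sigma(x:X_\infty).Q(x)
  \qquad\text{and}\qquad
  F_n\defd\Sigma(x:X_n).Q(\iota_nx).
\]

\begin{lemma}
  \label{lem:colim}
  Suppose given, for every~$n$, a point $c_n:F_{n+1}$ and paths $(j_nx,q)=c_n$
  for all $x:X_n$ and $q:Q(\iota_{n+1}(j_nx))$. Then $F$ is contractible.
\end{lemma}
\begin{proof}
  Define $\kappa_n:F_n\to F$ by $\kappa_n(x,q)\defd(\iota_nx,q)$, and put
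  $z_n\defd\kappa_{n+1}(c_n)$. We contract~$F$ to~$z_0$. An element
  $u\equiv(x,q)$ of~$F_n$ has a successor $u^+\defd(j_nx,\,g_n(x)_*q)$
  in~$F_{n+1}$, and we have paths
  \[
    \gamma_n(u)\defd\lift(g_n(x),q):\kappa_n(u)=\kappa_{n+1}(u^+)
    \qquad\text{and}\qquad
    h_n(u):u^+=c_n,
  \]
  the second one by hypothesis. Together they give
  \[
    e_n(u)\defd\gamma_n(u)\cdot\kappa_{n+1}(h_n(u))\;:\;\kappa_n(u)=z_n.
  \]
  In particular $e_{n+1}(c_n):z_n=z_{n+1}$. We can therefore define paths
  $t_n:z_n=z_0$ and $s_n(u):\kappa_n(u)=z_0$ by
  \[
    t_0\defd\refl,
    \qquad
    t_{n+1}\defd e_{n+1}(c_n)^{-1}\cdot t_n,
    \qquad
    s_n(u)\defd e_n(u)\cdot t_n.
  \]
  By construction, $s_{n+1}(c_n)=t_n$. By path induction, we also have
  $s_{n+1}(v)=\kappa_{n+1}(h)\cdot s_{n+1}(v')$ for every path $h:v=v'$
  in~$F_{n+1}$. Taking $h\defd h_n(u)$, we get
  \begin{equation}
    \label{eq:coh}
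    \gamma_n(u)\cdot s_{n+1}(u^+)
    =\gamma_n(u)\cdot\kappa_{n+1}(h_n(u))\cdot t_n
    =s_n(u).
  \end{equation}

  It remains to assemble the~$s_n$ into a section of the family
  \[
    D(x)\defd\Pi(q:Q(x)).\bigl((x,q)=z_0\bigr).
  \]
  Given $w:x=x'$, $d:D(x)$ and $d':D(x')$, we have $w_*d=d'$ as soon as
  \[
    \lift(w,q)\cdot d'(w_*q)=d(q)\qquad\text{for all $q:Q(x)$.}
  \]
  Indeed, by path induction $w$ is $\refl$, and the claim is then function
  extensionality. For $w\defd g_n(x)$, $d\defd s_n(x,-)$ and
  $d'\defd s_{n+1}(j_nx,-)$, this condition is~\eqref{eq:coh}. Induction
  on~$X_\infty$ thus gives a section of~$D$, that is, a path from every point
  of~$F$ to~$z_0$.
\end{proof}

\subsection{Convergence}
Let $B$ be a pointed type and $f_n:A_n\to B$, for $n\geq1$, a sequence of maps.
Starting from $X_0\defd0$ and the unique map $p_0:X_0\to B$, we define
\[
  X_{n+1}\defd X_n*_BA_{n+1},
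  \qquad
  p_{n+1}\defd p_n*f_{n+1},
  \qquad
  j_n\defd\inl.
\]
Since $p_{n+1}(j_nx)\equiv p_n(x)$, these maps induce $p:X_\infty\to B$ with
$p(\iota_nx)\equiv p_n(x)$.

\begin{theorem}
  \label{thm:converge}
  Suppose that $B$ is connected, and that each $\fib_{f_n}(\star)$ comes with a
  point $(a_n,r_n)$. Then $p:X_\infty\to B$ is an equivalence.
\end{theorem}
\begin{proof}
  Take $Q(x)\defd(p(x)=\star)$, so that $F\equiv\fib_p(\star)$ and
  $F_n\equiv\fib_{p_n}(\star)$. With $c_n\defd(\inr(a_{n+1}),r_{n+1})$,
  Lemma~\ref{lem:join} is the hypothesis of Lemma~\ref{lem:colim}. Hence
  $\fib_p(\star)$ is contractible. Contractibility is a proposition and $B$ is
  connected, so that all the fibers of~$p$ are contractible.
\end{proof}

\section{Construction of lens spaces}
\label{sec:lens}

\subsection{Definition}
Fix $m\geq1$ and a delooping~$\BZ$ of~$\Z_m$, and write $\sigma:\Omega\BZ$ for
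the loop corresponding to~$1$. For an integer~$l$, we define $f_l:S^1\to\BZ$ by
$f_l(\base)\defd\star$ and $f_l(\Sloop)=\sigma^l$. A pointed map from the circle
is determined by the image of~$\Sloop$, so this is the map denoted
$\mathrm{B}\phi^l$ in~\cite{mo}.

\begin{definition}[{\cite[Section~6.2]{mo}}]
  Let $l_1,l_2,\ldots$ be integers prime to~$m$. The \emph{lens space}
  $L^n\equiv L(l_1,\ldots,l_n)$ and the map $p_n:L^n\to\BZ$ are defined by
  \[
    L^0\defd0,
    \qquad
    L^{n+1}\defd L^n*_{\BZ}S^1,
    \qquad
    p_{n+1}\defd p_n*f_{l_{n+1}}.
  \]
  The type $L^\infty$ is the colimit of the maps $\inl:L^n\to L^{n+1}$, pointed
  by $\iota_1(\inr(\base))$.
\end{definition}

\subsection{The delooping theorem}
\begin{theorem}
  \label{thm:main}
  The canonical map $p:L^\infty\to\BZ$ is a pointed equivalence. In particular,
  $L^\infty$ is a delooping of~$\Z_m$.
\end{theorem}
\begin{proof}
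  Each $\fib_{f_{l_n}}(\star)$ has the point $(\base,\refl)$, so that $p$ is an
  equivalence by Theorem~\ref{thm:converge}. It preserves the base point
  definitionally. Thus $L^\infty$ is connected and $\Omega p$ is a group
  isomorphism from $\Omega L^\infty$ to $\Omega\BZ\cong\Z_m$.
\end{proof}

\noindent
The universal property of~$L^\infty$ now gives the recursion principle
of~\cite[Section~7.3]{mo}.

\begin{corollary}
  For any type~$Y$, truncated or not, the type $\BZ\to Y$ is equivalent to the
  limit of the types $L^n\to Y$, that is, to the type of sequences of maps
  $\phi_n:L^n\to Y$ with homotopies $\phi_n\sim\phi_{n+1}\circ\inl$.
\end{corollary}

\begin{remark}
  We have not used that the~$l_i$ are prime to~$m$, so the proof also covers the
  arbitrary parameters of~\cite[Section~6.3]{mo}. Applied to the map $1\to\BZ$,
  Theorem~\ref{thm:converge} gives the convergence of the resolution
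  of~\cite[Section~6.4]{mo}, which for $m=2$ is that of real projective
  spaces~\cite{br}.
\end{remark}

\section{Cellularity}
\label{sec:cells}
We now describe how $L^{n+1}$ is obtained from~$L^n$. We write $A*A'$ for the
join of two types, which is their join over~$1$, and use three standard facts.
\begin{enumerate}
\item[(a)] The group $\Omega S^1$ is freely generated
  by~$\Sloop$~\cite[Section~8.1]{hott}.
\item[(b)] We have $S^i*S^j\simeq S^{i+j+1}$~\cite[Section~1.8]{brunerie}.
\item[(c)] A pointed map between connected types which is an equivalence on loop
  spaces is an equivalence~\cite[Corollary~8.8.2]{hott}.
\end{enumerate}

\subsection{Fibers of joins}
The next lemma is due to Rijke~\cite[Theorem~2.2]{join}. Stated for families, it
is an instance of the familiar fact that $\Sigma$ preserves colimits, and can be
proved by currying.

\begin{lemma}
  \label{lem:fibjoin}
  For maps $p:X\to B$ and $f:A\to B$, we have equivalences
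  $\fib_{p*f}(b)\simeq\fib_p(b)*\fib_f(b)$ for all $b:B$.
\end{lemma}
\begin{proof}
  Every map is the projection from the sum of its
  fibers~\cite[Section~4.8]{hott}, so we may assume that $p$ and~$f$ are the
  projections from $\Sigma B.P$ and~$\Sigma B.Q$. Their pullback is then
  $\Sigma(b:B).(P(b)\times Q(b))$. Using $\inl$, $\inr$ and $\glue$ over
  each~$b$, we obtain a cocone on the resulting span, with vertex
  $J\defd\Sigma(b:B).(P(b)*Q(b))$.

  By currying, a map $J\to Y$ is a family, indexed by $b:B$, of triples
  \[
    \alpha_b:P(b)\to Y,
    \qquad
    \beta_b:Q(b)\to Y,
    \qquad
    H_b:\Pi(u:P(b)).\Pi(v:Q(b)).(\alpha_b(u)=\beta_b(v)).
  \]
  Uncurrying the three components identifies such families with cocones of
  vertex~$Y$, and the resulting equivalence is composition with the cocone
  above. Hence $J$ is the pushout $X*_BA$. The projection $J\to B$ restricts to
  $p$ and~$f$ and sends the gluing paths to~$\refl$, so that it is $p*f$. Its
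  fiber at~$b$ is $P(b)*Q(b)$.
\end{proof}

\subsection{A constant family of circles}
\begin{lemma}
  \label{lem:circle}
  Let $k$ and~$l$ be integers, with $l$ prime to~$m$. There is a family of
  equivalences $S^1\simeq\fib_{f_l}(f_k(y))$, indexed by $y:S^1$.
\end{lemma}
\begin{proof}
  Suppose first that $k=l$, and point $C(y)\defd\fib_{f_l}(f_l(y))$ by
  $(y,\refl)$. Since $\BZ$ is a groupoid, \eqref{eq:fib} identifies
  $\Omega C(y)$ with the subgroup of loops $w:y=y$ such that $f_l(w)=\refl$.
  Circle induction gives loops $\ell_y:y=y$ with
  $\ell_{\base}\equiv\Sloop$~\cite[proof of Lemma~6.4.2]{hott}. The proposition
  $f_l(\ell_y^m)=\refl$ holds at~$\base$, hence for all~$y$. We can thus define
  a pointed map $e_y:S^1\to C(y)$ by sending $\Sloop$ to~$\ell_y^m$.

  Being an equivalence is a proposition, so it is enough to show that
  $e_{\base}$ is one. As $l$ is prime to~$m$, the morphism
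  $\Omega f_l:\Z\to\Z_m$ is surjective with kernel~$m\Z$. By surjectivity
  and~\eqref{eq:fib}, every point $(\base,q)$ of $C(\base)$ is merely equal to
  $(\base,\refl)$. Since $S^1$ is connected, so is $C(\base)$. On loops,
  $e_{\base}$ is the bijection $\Z\to m\Z$ given by multiplication by~$m$, and
  (c) applies.

  For general~$k$, choose $r$ such that $rl$ is congruent to~$k$ modulo~$m$.
  Let $d:S^1\to S^1$ fix $\base$ and send $\Sloop$ to~$\Sloop^r$. The maps $f_k$
  and $f_l\circ d$ agree on $\base$ and on~$\Sloop$, and are therefore equal.
  Hence $\fib_{f_l}(f_k(y))\simeq C(d(y))\simeq S^1$.
\end{proof}

\subsection{The pushout description}
Fix~$n$. For $1\leq i\leq n$, we write $R_i$ for the pullback of $f_{l_i}$ and
$f_{l_{n+1}}$, seen as a type over~$S^1$ through its second projection. When all
the parameters are~$1$, this is the type~$R$ of~\cite[Section~7.2]{mo}.

\begin{theorem}
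  \label{thm:pushout}
  Over~$S^1$, each $R_i$ is equivalent to the torus $S^1\times S^1$, and
  \[
    L^n\times_{\BZ}S^1
    \;\simeq\;
    R_1*_{S^1}\cdots*_{S^1}R_n
    \;\simeq\;
    S^1\times S^{2n-1}.
  \]
  In particular, $\fib_{p_n}(\star)\simeq S^{2n-1}$, and we have a pushout
  \[
    \begin{tikzcd}
      S^1\times S^{2n-1}\ar[r,"\mathrm{pr}_1"]\ar[d,"\beta"']&S^1\ar[d,"\inr"]\\
      L^n\ar[r,"\inl"']&L^{n+1}
    \end{tikzcd}
  \]
\end{theorem}
\begin{proof}
  Put $k\defd l_{n+1}$. The fiber of~$R_i$ over $y:S^1$ is
  $C_i(y)\defd\fib_{f_{l_i}}(f_k(y))$, and that of $L^n\times_{\BZ}S^1$ is
  $\fib_{p_n}(f_k(y))$. By Lemma~\ref{lem:circle}, we have $C_i(y)\simeq S^1$.
  By Lemma~\ref{lem:fibjoin} and~(b), we deduce
  \[
    \fib_{p_n}(f_k(y))\;\simeq\;C_1(y)*\cdots*C_n(y)\;\simeq\;S^{2n-1},
  \]
  where the empty join is~$0$. By Lemma~\ref{lem:fibjoin} applied over~$S^1$,
  the middle term is also the fiber of $R_1*_{S^1}\cdots*_{S^1}R_n$ over~$y$.
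  All these equivalences are given as functions of~$y$, and summing them gives
  the equivalences over~$S^1$. The fiber of~$p_n$ is the case $y\defd\base$, and
  the square is the definition of~$L^{n+1}$.
\end{proof}

\subsection{One cell in each dimension}
Following~\cite{bh}, \emph{attaching a $d$-cell} to~$X$ along $a:S^{d-1}\to X$
means forming the pushout of $a$ and $S^{d-1}\to1$. A map from the result to~$Y$
consists of a map $\phi:X\to Y$, a point $y:Y$, and paths $\phi(a(u))=y$ for
$u:S^{d-1}$.

\begin{theorem}
  \label{thm:cells}
  The map $L^n\to L^{n+1}$ is obtained by attaching a $2n$-cell and then a
  $(2n+1)$-cell. Hence $L^\infty$ is a cell complex with exactly one cell in
  each dimension.
\end{theorem}
\begin{proof}
  Write $K\defd S^{2n-1}$. With $\beta$ as in Theorem~\ref{thm:pushout} and
  $u:K$, put $a(u)\defd\beta(\base,u)$, and let $\lambda(u):a(u)=a(u)$ be the
  image of~$\Sloop$ under $\beta(-,u)$. Attach a $2n$-cell to~$L^n$ along~$a$.
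  We get a type~$M^n$ with a map $i:L^n\to M^n$, a point~$c$ and paths
  $h(u):i(a(u))=c$. Consider the loops
  \[
    w(u)\defd h(u)^{-1}\cdot i(\lambda(u))\cdot h(u)\;:\;c=c.
  \]
  Since $S^{2n}$ is the suspension of~$K$, there is a map $\alpha:S^{2n}\to M^n$
  sending both poles to~$c$ and the meridian through~$u$ to~$w(u)$. Let $N$ be
  the result of attaching a $(2n+1)$-cell to~$M^n$ along~$\alpha$. We show that,
  for any type~$Y$, both $L^{n+1}\to Y$ and $N\to Y$ are equivalent to
  \[
    T(Y)\defd
    \Sigma(\psi:M^n\to Y).\Sigma(\rho:\psi(c)=\psi(c)).\Pi(u:K).(\psi(w(u))=\rho).
  \]

  By Theorem~\ref{thm:pushout}, a map $L^{n+1}\to Y$ consists of
  $\phi:L^n\to Y$, $\chi:S^1\to Y$, and homotopies $\phi(\beta(-,u))\sim\chi$
  for $u:K$. By the universal property of the circle, $\chi$ amounts to a
  point~$y$ and a loop $\rho:y=y$. Likewise, each homotopy amounts to a path
  $H(u):\phi(a(u))=y$ together with an identity
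  \[
    H(u)^{-1}\cdot\phi(\lambda(u))\cdot H(u)=\rho.
  \]
  The triple $(\phi,y,H)$ is a map $\psi:M^n\to Y$, and the left-hand side above
  is $\psi(w(u))$. We thus obtain~$T(Y)$.

  A map $N\to Y$ consists of $\psi:M^n\to Y$, a point~$y'$, and paths
  $\psi(\alpha(v))=y'$ for $v:S^{2n}$. By the universal property of the
  suspension, these paths amount to two paths $\rho,\rho':\psi(c)=y'$, one for
  each pole, together with identities $\psi(w(u))\cdot\rho'=\rho$ for $u:K$. The
  pair $(y',\rho')$ ranges over a contractible type, and can be replaced by
  $(\psi(c),\refl)$. We obtain~$T(Y)$ again.

  Each step above evaluates a map on constructors, rewrites an identity by the
  groupoid laws, or discards a contractible pair, and thus commutes with
  postcomposition by maps $Y\to Y'$. By the Yoneda lemma, the composite
  equivalence $(N\to Y)\simeq(L^{n+1}\to Y)$ is precomposition with an
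  equivalence $L^{n+1}\simeq N$. The latter commutes with the maps from~$L^n$,
  because the restriction to~$L^n$ is $\psi\circ i$ in both descriptions.

  Finally, $L^\infty$ is also the colimit of the sequence of skeleta
  $L^0\to M^0\to L^1\to M^1\to\cdots$. Indeed, a cocone on this sequence is a
  cocone on the~$L^n$ together with, for each~$n$, a map out of~$M^n$ and a
  homotopy from it to the one induced from~$L^{n+1}$. Such pairs form a
  contractible type.
\end{proof}

\section{Conclusion and future work}
\label{sec:conclusion}
The convergence of lens spaces to~$\BZ$ rests on the path constructor of the
join and on one induction on the colimit. The group~$\Z_m$ and the coprimality
of the parameters only enter through Lemma~\ref{lem:circle}, where they
determine the cells.

The proofs given here have not been checked in a proof assistant, and
Section~\ref{sec:milnor} should be a convenient starting point for this. It
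would also be useful to compute the degrees of the attaching maps of
Theorem~\ref{thm:cells}, from which cellular cohomology~\cite{bh} would give the
cohomology of~$\Z_m$.

\end{document}
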